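\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\partial}
\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}

\title{Heat flow of the squared distance and volume doubling on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short heat semigroup proof of the volume doubling property of complete Riemannian manifolds with nonnegative Ricci curvature. Both this property and the lower bound of Baudoin and Garofalo for the heat content of a ball are read off from one estimate for the heat flow of the truncated squared distance. The proof uses no entropy, Li-Yau or Harnack inequality, and no Jacobi fields or cut locus. It yields the sharp doubling constant $2^n$.
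\end{abstract}

\section{Introduction}

Let $\M$ be a complete $n$-dimensional Riemannian manifold with $\mathrm{Ric}\ge 0$, and let $\mu$ be its Riemannian measure. Much of the analysis on $\M$ rests on the doubling property
\begin{equation}\label{doubling}
\mu(B(x,2r))\le C(n)\,\mu(B(x,r)),\qquad x\in\M,\ r>0,
\end{equation}
which holds with $C(n)=2^n$ by the Bishop-Gromov theorem. The classical proof of that theorem follows the volume element in polar coordinates up to the cut locus, see \cite{Zhu}. Bakry and Qian \cite{BQ} avoid Jacobi fields by applying the curvature-dimension inequality to the distance function, but one must then still deal with the set where that function is not smooth.

Baudoin and Garofalo \cite[Theorem 4.1]{BG} showed that \eqref{doubling} can instead be derived from the heat semigroup $P_t=e^{t\Delta}$. Their key estimate \cite[Theorem 3.1]{BG} is
\begin{equation}\label{mass}
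P_{Ar^2}(\mathbf 1_{B(x,r)})(x)\ge K,\qquad x\in\M,\ r>0,
\end{equation}
with $A=A(n)>0$ and an absolute constant $K>0$. They obtain it from an entropy inequality, through an optimization and a bound on exponential moments. To pass from \eqref{mass} to \eqref{doubling} they use the Li-Yau inequality \cite{LY}, the parabolic Harnack inequality, and upper and lower on-diagonal heat kernel bounds. The same plan is followed in \cite[Section 2.10]{B} and \cite{BRRT}. Other routes to \eqref{mass} use reverse logarithmic Sobolev inequalities \cite{BBG} or a first moment bound \cite{Dir}. For Markov chains, the passage to doubling has been shortened by means of Wang's log-Harnack inequality \cite{DLZ}. Each of these arguments has two halves: an estimate such as \eqref{mass}, and a Harnack inequality.

Our aim is to replace both halves by the single estimate
\begin{equation}\label{key}
P_tf\ge f-2nt,\qquad\text{where } f=\big(R^2-d(x,\cdot)^2\big)_+ .
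\end{equation}
Evaluating \eqref{key} at the center of the ball gives \eqref{mass}. Integrating it against a radial cut-off and letting $t\to0$ gives \eqref{doubling}, with $C(n)=2^n$. To prove \eqref{key} we put $u=R^2-P_tf$ and show that
\[
Q=|\nabla u|^2+\frac{2t}{n}(\Delta u)^2-4u
\]
is a subsolution of the heat equation which starts out nonpositive. The inequality $Q\le 0$ says that $\sqrt u$ is $1$-Lipschitz in the variables $(y,\sqrt{2nt})$. Since $u(x,0)=0$, the estimate \eqref{key} then follows from Pythagoras' theorem.

The first two terms of $Q$ come from the gradient estimate of Bakry and Ledoux \cite{BL} (see also \cite{W}),
\begin{equation}\label{BL}
|\nabla P_tg|^2+\frac{2t}{n}(\Delta P_tg)^2\le P_t(|\nabla g|^2).
\end{equation}
The combination $|\nabla u|^2-4u$ is familiar from Weinberger's work on the torsion problem \cite{We}, and the integration of a gradient bound along space-time paths is as in \cite{LY}. The closest earlier works are those of Bakry, Gentil and Ledoux \cite{BGL} and of Kuwada \cite{K}. By means of the Hopf-Lax semigroup and Kantorovich duality, they prove a Wasserstein estimate for heat distributions at two different times, and that estimate implies \eqref{key}. Kuwada also notes, at the end of \cite[Section 2]{K}, that a formal differentiation at $t=0$ gives the Laplacian comparison theorem.

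Thus the contribution of this note is the proof, and not the inequalities. It rests on two observations. First, since $|\nabla d^2|^2=4d^2$, for the squared distance the right-hand side of \eqref{BL} is a multiple of the solution itself. This makes the Hopf-Lax semigroup and optimal transport unnecessary. Second, after truncation $Q$ is strictly negative on an annulus around the ball for a short time. The argument therefore takes place in a compact set, and needs neither stochastic completeness nor the a priori gradient bounds that usually justify semigroup computations on a noncompact manifold. None of the results discussed above, including \eqref{BL}, is used in what follows.

\section{The heat flow of the squared distance}

Throughout, $\M$ is a complete connected Riemannian manifold of dimension $n$, without boundary. We write $\Delta\le 0$ for the Laplace-Beltrami operator, $\Gamma(f,g)=(\nabla f,\nabla g)$ and $\Gamma(f)=\Gamma(f,f)$. Balls $B(x,r)$ are open. By the Hopf-Rinow theorem they are relatively compact, and any two points are joined by a minimizing geodesic.

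Let $P_t=e^{t\Delta}$ be the semigroup generated by the Friedrichs extension of $\Delta$. It has a nonnegative kernel and satisfies $P_t1\le 1$. We need three textbook properties, which hold on every Riemannian manifold, whatever its curvature; see \cite[Chapters 4, 7 and 11]{G}. Let $f$ and $\varphi$ be Lipschitz functions with compact support.

\begin{itemize}
\item[(P1)] The function $(y,t)\mapsto P_tf(y)$ is continuous on $\M\times[0,\infty)$. For $t>0$ it is a smooth solution of the heat equation.

\item[(P2)] If $f=0$ on an open set $U$, then $P_tf$ and its derivatives tend to $0$ locally uniformly on $U$ as $t\to0^+$.

\item[(P3)] As $t\to0^+$, one has $\nabla P_tf\to\nabla f$ and $\sqrt t\,\Delta P_tf\to0$ in $L^2$, and
\[
\frac1t\int_\M(f-P_tf)\,\varphi\,d\mu\longrightarrow\int_\M\Gamma(f,\varphi)\,d\mu .
\]
\end{itemize}

Property (P2) is interior regularity. By (P1), the extension of $P_tf$ by zero to $t\le0$ is a distributional solution of the heat equation on $U\times\R$, and so it is smooth there. Property (P3) is dominated convergence in the spectral theorem. Indeed, $f$ and $\varphi$ lie in the domain of $\sqrt{-\Delta}$, and for $\lambda\ge0$ each of $\lambda(1-e^{-t\lambda})^2$, $t\lambda^2e^{-2t\lambda}$ and $(1-e^{-t\lambda})/t$ is at most $\lambda$.

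\subsection{A subsolution of the heat equation}

From now on we assume $\mathrm{Ric}\ge0$. For a smooth function $g$, Bochner's formula and the Cauchy-Schwarz inequality give the curvature-dimension inequality
\begin{equation}\label{CD}
\Gamma_2(g):=\tfrac12\Delta\Gamma(g)-\Gamma(g,\Delta g)=\|\nabla^2g\|^2+\mathrm{Ric}(\nabla g,\nabla g)\ge\frac1n(\Delta g)^2 .
\end{equation}
Curvature enters only through the next lemma.

\begin{lemma}\label{L:sub}
Let $u$ be a smooth solution of $\p_tu=\Delta u$ on $\M\times(0,\infty)$. Then
\begin{equation}\label{Q}
Q=\Gamma(u)+\frac{2t}{n}(\Delta u)^2-4u
\end{equation}
satisfies $\p_tQ\le\Delta Q$.
\end{lemma}

\begin{proof}
Since $u$ and $\Delta u$ both solve the heat equation,
\[
(\Delta-\p_t)Q=2\Gamma_2(u)-\frac2n(\Delta u)^2+\frac{4t}{n}\Gamma(\Delta u),
\]
and this is nonnegative by \eqref{CD}.
\end{proof}

The model case is $u=|y|^2+2nt$ on $\R^n$, for which $Q$ vanishes identically.

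\subsection{The main inequality}

\begin{proposition}\label{P:main}
Let $x\in\M$ and $R>0$, and put $d(y)=d(x,y)$ and $f=(R^2-d^2)_+$. Then
\begin{equation}\label{main}
P_tf\ge f-2nt\qquad\text{on }\M,\text{ for every }t>0.
\end{equation}
\end{proposition}

\begin{proof}
The function $u=R^2-P_tf$ is a nonnegative solution of the heat equation with initial value $u_0=\min(d,R)^2$. Define $Q$ by \eqref{Q}, and let $B=B(x,3R)$.

\medskip\noindent
\emph{Step 1: there is $T>0$ such that $Q\le0$ on $B\times(0,T]$.}
The annulus $S=\{2R\le d\le3R\}$ is a compact, possibly empty, subset of the open set $\{d>R\}$ on which $f=0$. By (P2), $Q\to-4R^2$ uniformly on $S$ as $t\to0^+$. Choose $T>0$ such that $Q<0$ on $S\times(0,T]$.

Fix a smooth convex function $\beta:\R\to[0,\infty)$, with $0\le\beta'\le1$, which vanishes exactly on $(-\infty,0]$. By Lemma \ref{L:sub},
\[
(\Delta-\p_t)\beta(Q)=\beta'(Q)(\Delta-\p_t)Q+\beta''(Q)\Gamma(Q)\ge0 .
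\]
For $0<t\le T$ the restriction of $\beta(Q)$ to $B$ is supported in the compact set $\{d\le2R\}$. Hence
\[
\frac{d}{dt}\int_B\beta(Q)\,d\mu\le\int_B\Delta\beta(Q)\,d\mu=0 .
\]
As $t\to0^+$, (P1) and (P3) show that $Q\to\Gamma(u_0)-4u_0$ in $L^1(B)$. This limit is nonpositive almost everywhere, because $u_0$ is the square of a $1$-Lipschitz function. Since $\beta$ is Lipschitz, $\int_B\beta(Q)\,d\mu\to0$. The integral is nonnegative and nonincreasing, so it vanishes on $(0,T]$. This proves the claim.

\medskip\noindent
\emph{Step 2: integration along a path.}
Let $y\in B(x,R)$ and $0<t\le T$. Let $\gamma:[0,1]\to B(x,R)$ be a minimizing geodesic from $x$ to $y$, so that $|\gamma'|=d(y)$, and set
\[
h(s)=u(\gamma(s),s^2t),\qquad \ell=\sqrt{d(y)^2+2nt}.
\]
The function $h$ is nonnegative and continuous on $[0,1]$, and $h(0)=0$. For $0<s\le 1$, the Cauchy-Schwarz inequality and Step 1 at the point $(\gamma(s),s^2t)$ give
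\[
h'(s)=(\nabla u,\gamma')+2st\,\Delta u
\le\ell\,\Big(\Gamma(u)+\frac{2s^2t}{n}(\Delta u)^2\Big)^{1/2}\le2\ell\sqrt{h(s)} .
\]
Thus $(\sqrt{h+\varepsilon})'\le\ell$ for every $\varepsilon>0$. Integrating and letting $\varepsilon\to0$, we find $h(1)\le\ell^2$, that is,
\[
R^2-P_tf(y)\le d(y)^2+2nt .
\]
This is \eqref{main} at $y$. Outside $B(x,R)$ we have $f=0\le P_tf$, so \eqref{main} holds on all of $\M$ for $t\le T$. Finally, if it holds at the times $s$ and $t$, then
\[
P_{s+t}f\ge P_sf-2nt\,P_s1\ge f-2n(s+t).
\]
It therefore holds for every $t>0$.
\end{proof}

\section{The heat content of a ball}

Our first consequence of Proposition \ref{P:main} is \cite[Theorem 3.1]{BG}, with explicit constants.

\begin{theorem}\label{T:mass}
On a complete Riemannian manifold $\M$ of dimension $n$ with $\mathrm{Ric}\ge0$, one has
\[
P_t(\mathbf 1_{B(x,r)})(x)\ge1-\frac{2nt}{r^2},\qquad x\in\M,\ r>0,\ t>0.
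\]
In particular, \eqref{mass} holds with $A=\frac1{4n}$ and $K=\frac12$.
\end{theorem}

\begin{proof}
Take $R=r$ in Proposition \ref{P:main}. Since $f\le r^2\,\mathbf 1_{B(x,r)}$ and $f(x)=r^2$,
\[
r^2P_t(\mathbf 1_{B(x,r)})(x)\ge P_tf(x)\ge r^2-2nt .\qedhere
\]
\end{proof}

\section{Volume comparison and doubling}

We now come to the doubling theorem \cite[Theorem 4.1]{BG}, which we obtain in sharp form.

\begin{theorem}\label{T:doubling}
On a complete Riemannian manifold $\M$ of dimension $n$ with $\mathrm{Ric}\ge0$, one has
\[
\mu(B(x,R))\le\Big(\frac Rr\Big)^n\mu(B(x,r)),\qquad x\in\M,\ 0<r<R.
\]
In particular, \eqref{doubling} holds with $C(n)=2^n$.
\end{theorem}

\begin{proof}
Write $V(r)=\mu(B(x,r))$, and let $d$ and $f$ be as in Proposition \ref{P:main}. That proposition says that $(f-P_tf)/t\le2n$. By (P3), every Lipschitz function $\varphi\ge0$ with compact support therefore satisfies
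\begin{equation}\label{weak}
\int_\M\Gamma(f,\varphi)\,d\mu\le2n\int_\M\varphi\,d\mu .
\end{equation}

The function $d$ is $1$-Lipschitz and grows at unit rate along minimizing geodesics from $x$, so $\Gamma(d)=1$ almost everywhere by Rademacher's theorem. The gradient of a Lipschitz function vanishes almost everywhere on each level set, so spheres have measure zero. For the cut-off $\varphi=(R-\max(d,r))_+$ we thus have, almost everywhere,
\[
\Gamma(f,\varphi)=2d\,\mathbf 1_{\{r\le d<R\}},\qquad 0\le\varphi\le(R-r)\,\mathbf 1_{B(x,R)} .
\]
Hence \eqref{weak} gives $r\,(V(R)-V(r))\le n(R-r)V(R)$, or equivalently
\begin{equation}\label{step}
V(r)\ge\Big(1-n\Big(\frac Rr-1\Big)\Big)V(R),\qquad 0<r<R.
\end{equation}
Now put $q=(R/r)^{1/k}$, with the integer $k$ so large that $n(q-1)<1$. Applying \eqref{step} to consecutive radii among $r,qr,\dots,q^kr=R$, we obtain
\[
V(r)\ge\big(1-n(q-1)\big)^kV(R).
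\]
As $k\to\infty$ we have $k(q-1)\to\ln(R/r)$, and the factor on the right tends to $(r/R)^n$.
\end{proof}

\begin{remark}
Since $R$ is arbitrary, \eqref{weak} contains the inequality $\Delta d^2\le2n$ in the sense of distributions on all of $\M$. The Laplacian comparison theorem was not assumed; it comes out of the argument, directly in its global form, although $d$ was never differentiated more than once.
\end{remark}

\begin{remark}
The number $n$ entered only through the inequality $\Gamma_2(g)\ge\frac1n(\Delta g)^2$, and (P1)--(P3) also hold on weighted manifolds \cite{G}. The proofs therefore apply without change to an operator $\Delta-(\nabla\psi,\nabla\,\cdot\,)$ on a complete manifold, with $\psi$ smooth and with the measure $e^{-\psi}\mu$, whenever it satisfies that inequality for some real $n>0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{On Harnack inequalities and optimal transportation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 14 (2015), 705--727; arXiv:1210.4650.

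\bibitem{BL} D. Bakry and M. Ledoux, \emph{A logarithmic Sobolev form of the Li-Yau parabolic inequality}, Rev. Mat. Iberoam. 22 (2006), 683--702.

\bibitem{BQ} D. Bakry and Z. Qian, \emph{Volume comparison theorems without Jacobi fields}, in Current Trends in Potential Theory, Theta, Bucharest, 2005, 115--122.

\bibitem{B} F. Baudoin, \emph{Geometric inequalities on Riemannian and sub-Riemannian manifolds by heat semigroups techniques}, arXiv:1801.05702.

\bibitem{BBG} F. Baudoin, M. Bonnefont and N. Garofalo, \emph{A sub-Riemannian curvature-dimension inequality, volume doubling property and the Poincar\'e inequality}, Math. Ann. 358 (2014), 833--860; arXiv:1007.1600.

\bibitem{BG} F. Baudoin and N. Garofalo, \emph{Perelman's entropy and doubling property on Riemannian manifolds}, J. Geom. Anal. 21 (2011), 1119--1131; arXiv:0911.1819.

\bibitem{BRRT} M. Braun, C. Rigoni, C. Rose and D. Tewodrose, \emph{Doubling, Poincar\'e and Gromov-Hausdorff precompactness for tamed spaces}, arXiv:2610.11478.

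\bibitem{DLZ} Y. Ding, S. Liu and C. Zhou, \emph{Wang's log-Harnack inequality for Markov chains and its applications}, arXiv:2611.02010.

\bibitem{G} A. Grigor'yan, \emph{Heat Kernel and Analysis on Manifolds}, AMS/IP Studies in Advanced Mathematics 47, Amer. Math. Soc., 2009.

\bibitem{K} K. Kuwada, \emph{Space-time Wasserstein controls and Bakry-Ledoux type gradient estimates}, Calc. Var. Partial Differential Equations 54 (2015), 127--161; arXiv:1308.5471.

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem{Dir} \emph{Li-Yau inequalities on Dirichlet spaces}, preprint, arXiv:2612.09973.

\bibitem{W} F.-Y. Wang, \emph{Equivalent semigroup properties for the curvature-dimension condition}, Bull. Sci. Math. 135 (2011), 803--815.

\bibitem{We} H. F. Weinberger, \emph{Remark on the preceding paper of Serrin}, Arch. Rational Mech. Anal. 43 (1971), 319--320.

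\bibitem{Zhu} S. Zhu, \emph{The comparison geometry of Ricci curvature}, in Comparison Geometry, MSRI Publications 30, Cambridge Univ. Press, 1997, 221--262.

\end{thebibliography}

\end{document}
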